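\documentclass{amsproc}
\usepackage{amssymb,amsmath,mathrsfs,upgreek}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\RN}{\mathrm{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\renewcommand{\Re}{\mathrm{Re}}
\def\sumst{\sideset{}{^{\star}}\sum}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[A Simple Proof of the Symmetric Square Large Sieve]{A Simple Proof of the Symmetric Square Large Sieve for $\mathrm{PSL}_2(\BZ[i])\backslash \mathrm{PSL}_2(\BC)$}
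\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi's large sieve inequality for symmetric squares on $\mathrm{PSL}_2(\BZ[i])\backslash \mathrm{PSL}_2(\BC)$, in the full range of its parameters, and recover its consequences for the second moment and the prime geodesic theorem. The idea is to expand $S(m^2,n^2;c)e[2mn/c]$ in additive characters. The matrix of coefficients is then made of a few pieces of finite Fourier matrices, so the required cancellation comes from Plancherel's theorem. No Dirichlet characters, stationary phase, or hybrid large sieve are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetric Squares and Prime Geodesics}

Since the work of Iwaniec \cite{Iw} and of Luo and Sarnak \cite{LS} on the modular surface, the second moment of symmetric square $L$-functions has been a principal tool for counting prime geodesics.

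Let $\varGamma=\mathrm{PSL}_2(\BZ[i])$, and let $\pi_{\varGamma}(x)$ be the number of prime geodesics of norm at most $x$ on the Picard manifold $\varGamma\backslash\mathbb{H}^3$. Sarnak \cite{Sar} showed that $E_{\varGamma}(x)=\pi_{\varGamma}(x)-\mathrm{li}(x^2)$ is $O(x^{5/3+\varepsilon})$. Koyama \cite{Koy} related $E_{\varGamma}(x)$ to estimates of the shape
\begin{equation}\label{1eq: moment}
\sum_{t_j\leqslant T}|L(s,\Sym^2u_j)|^2\ll |s|^A T^{3+2\phi+\varepsilon},\qquad \Re(s)=\frac12,
\end{equation}
the sum being over Hecke--Maass cusp forms $u_j$ of eigenvalue $1+t_j^2$. Let $\theta$ be a subconvexity exponent, in the conductor aspect and with polynomial dependence on $s$, for quadratic Dirichlet $L$-functions over $\BZ[i]$. Nelson \cite{Nel} proved that $\theta=1/6$ is admissible. By Balog, Bir\'o, Cherubini, and Laaksonen \cite{BBCL} (see \cite[\S 6]{BF} for this formulation), \eqref{1eq: moment} implies
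\begin{equation}\label{1eq: BBCL}
E_{\varGamma}(x)\ll x^{\frac32+\frac{24\theta-1+(16\theta+2)\phi}{46+20\phi}+\varepsilon}.
\end{equation}

The value $\phi=1/2$ was obtained in 2019 by Balkanova et al.\ \cite{BCCFL}, and $\phi=1/3$ in 2022 by Balkanova and Frolenkov \cite{BF}. In 2024, Qi \cite{Qi2} reached $\phi=1/4$ through a large sieve inequality for symmetric squares on $\varGamma\backslash\mathrm{PSL}_2(\BC)$, modelled on that of Young \cite{You} for $\mathrm{SL}_2(\BZ)$. In 2026, Li and Qi \cite{LQ} obtained $\phi=0$ by the method of Khan and Young \cite{KY}. That method applies Poisson summation to the sums in the approximate functional equation, so it does not give a large sieve inequality with arbitrary coefficients.

The subject of this paper is Qi's large sieve inequality. The only earlier proof that we know is the one in \cite{Qi2}, and our aim is to replace it by a simpler one.

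\subsection{Main Results}

Write $\CO=\BZ[i]$ and $\RN(n)=|n|^2$. Let $\Pi_c$ be the set of Hecke-invariant irreducible constituents of the cuspidal part of $L^2(\varGamma\backslash\mathrm{PSL}_2(\BC))$. Each $\uppi\in\Pi_c$ has a spectral parameter $(t_{\uppi},p_{\uppi})\in\BR\times\BZ$ and Hecke eigenvalues $\lambda_{\uppi}(n)$; see \S\ref{sec: notions}. Put
\[
\Pi_c(T,P)=\big\{\uppi\in\Pi_c: |t_{\uppi}|\leqslant T,\ |p_{\uppi}|\leqslant P\big\},\qquad \omega_{\uppi}=\frac1{L(1,\Sym^2\uppi)},
\]
and, for complex numbers $a_{(n)}$ indexed by the non-zero ideals,
\[
\SC^{(2)}(T,P,N)=\sum_{\uppi\in\Pi_c(T,P)}\omega_{\uppi}\bigg|\sum_{0<\RN(n)\leqslant N}a_{(n)}\lambda_{\uppi}(n^2)\bigg|^2 .
\]
The following three statements are Theorems 1--3 of \cite{Qi2}.

\begin{thm}\label{thm: sieve}
For all $T,P,N\geqslant 1/2$ and $\varepsilon>0$,
\begin{equation*}
\begin{split}
\SC^{(2)}(T,P,N)\ll_{\varepsilon}\bigg\{&TP\big(T^2+P^2\big)+TPN\\
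&+\frac{T^2+P^2}{TP}\bigg(\frac1{T^2}+\frac1{P^2}\bigg)N^2\bigg\}(TPN)^{\varepsilon}\sum_{0<\RN(n)\leqslant N}|a_{(n)}|^2 .
\end{split}
\end{equation*}
\end{thm}

Throughout, we set
\[
U=\max\{T,P\},\qquad V=\min\{T,P\},
\]
so that the quantity in braces has the order of magnitude
\begin{equation}\label{1eq: target}
U^3V+UVN+\frac{UN^2}{V^3}.
\end{equation}

\begin{thm}\label{thm: moment}
For $T,P\geqslant 1/2$ and $\Re(s)=1/2$,
\[
\sum_{\uppi\in\Pi_c(T,P)}|L(s,\Sym^2\uppi)|^2\ll_{\varepsilon}|s|^{3+\varepsilon}\big(V+\sqrt U\big)U^{3+\varepsilon}.
\]
\end{thm}

The forms $u_j$ correspond to those $\uppi$ with $p_{\uppi}=0$. Thus the case $P=1/2$ is \eqref{1eq: moment} with $\phi=1/4$, and substitution in \eqref{1eq: BBCL} gives the third statement.

\begin{thm}\label{thm: PGT}
For every $\varepsilon>0$,
\[
\pi_{\varGamma}(x)=\mathrm{li}(x^2)+O\big(x^{3/2+(56\theta-1)/102+\varepsilon}\big).
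\]
\end{thm}

\subsection{Bilinear Forms with Kloosterman Sums}

With $e[z]=\exp(2\pi i\Re(z))$, the Kloosterman sum over $\CO$ is
\[
S(m,n;c)=\sumst_{\alpha\,(\mathrm{mod}\,c)}e\bigg[\frac{\alpha m+\alpha^{-1}n}{c}\bigg],
\]
where $\star$ restricts the sum to invertible classes. Theorem \ref{thm: sieve} will be deduced from the following estimate.

\begin{prop}\label{prop: bilinear}
Let $C,N\geqslant1$ and $\psi\in\BC\smallsetminus\{0\}$. For any sequences $\ba,\bb:\CO\to\BC$ supported on $\RN(n)\leqslant N$, put
\[
F(c)=\sum_m\sum_n a_mb_n\,S(m^2,n^2;c)\,e\bigg[\frac{(2+\psi)mn}{c}\bigg].
\]
Then
\begin{equation}\label{1eq: bilinear}
\sum_{C\leqslant\RN(c)<2C}\frac{|F(c)|}{\RN(c)}\ll_{\varepsilon}\bigg(\frac{\sqrt C}{|\psi|}+C+\sqrt C N|\psi|\bigg)C^{\varepsilon}\|\ba\|_2\|\bb\|_2 .
\end{equation}
\end{prop}

This plays the role of \cite[Proposition 4]{Qi2}. It has no coprimality condition between $mn$ and $c$, so it applies directly to the sums in the Kuznetsov formula.

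The reason behind it is visible for an odd prime $c$. At non-zero frequencies $(u,v)$, the Fourier coefficient of $S(m^2,n^2;c)e[2mn/c]$ is $e[-4^{-1}uv/c]/|c|$ times a unimodular factor that depends only on the square classes of $u$ and $v$. The matrix of these coefficients therefore has bounded norm. In the same way, the Fourier transform of $e[\psi mn/c]$, damped by a Gaussian, is again a damped Fourier kernel. Once Plancherel's theorem has been applied to both kernels, it only remains to count Farey fractions.

\subsection{Remarks}

The proof in \cite{Qi2} follows Young's multiplicative method. It differs from ours in four places.
\begin{enumerate}
\item It reduces to $(mn,c)=(1)$ by the Selberg identity and a decomposition with five auxiliary ideals. We need no reduction.
\item It expands in Dirichlet characters, and the coefficients are computed for primitive, trivial, and semi-primitive characters to prime-power moduli by adapting \cite[\S 4]{You}, with separate calculations at $1+i$. Lemma \ref{lem: norm} treats all moduli at once, and uses only an upper bound and a symmetry of Gauss sums, along with one Ramanujan sum.
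\item It quotes a stationary phase estimate for the Mellin transform of $e[z]$ and the hybrid large sieve of Gallagher and Duke \cite{Gal,Duk}. We use one Gaussian integral and Parseval's identity.
\item It cuts the Bessel integral into dyadic annuli and ends with five cases. We integrate by parts once to get a formula, \eqref{6eq: H1}, halfway between the two used there. The integral can then be left whole, and two cases remain.
\end{enumerate}
Beyond classical analysis, our proof of Theorem \ref{thm: sieve} quotes three results, on all of which \cite{Qi2} also depends: the Kuznetsov formula, the integral representation of its kernel, and the Weil bound.

Several ideas are borrowed. Attaching $e[2mn/c]$ to the Kloosterman sum comes from \cite{KY,You,Qi2}. The additive Fourier transform of this product arises from Poisson summation in \cite{KY}, where it is evaluated over $\BZ$ and its bilinear phase is exhibited. Our point is that this phase bounds an operator norm, and is therefore useful for arbitrary coefficients. The formulae \eqref{6eq: H2} and \eqref{6eq: H0}, and their derivation, are those of \cite[\S 4]{Qi1} with a different test function. Lemma \ref{lem: Farey} is a form of the classical additive large sieve (compare \cite{Hux,Gal}). Lemma \ref{lem: Gaussian} is a standard Gaussian integral; the closely related identity of Weil is used in place of stationary phase in \cite{LQ}.

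\subsection*{Convention}
The small positive number $\varepsilon$ is allowed to change from line to line, and implied constants may depend on it.

\section{Basic Notions}\label{sec: notions}

We fix a generator of each non-zero ideal of $\CO$. A sum over $(q)$ runs through these generators, while a sum over $m$, $n$, $c$, or $d$ runs through Gaussian integers. We write $\tau$ for the divisor function, $|(d,q)|$ for the absolute value of a greatest common divisor, and $\zeta_{\mathrm F}$ for the Dedekind $\zeta$ function of $\mathrm F=\mathbb Q(i)$.

Integrals over $\BC$ are taken with respect to Lebesgue measure. The characters of $\BC/\CO$ are $\xi\mapsto e[n\xi]$ with $n\in\CO$, and those of $\CO/c\CO$ are $x\mapsto e[kx/c]$ with $k$ modulo $c$. The norm $\|M\|$ of a matrix is its operator norm on $\ell^2$. It does not increase on passing to a submatrix.

The parameter $(t_{\uppi},p_{\uppi})$, defined up to sign, means that $\uppi$ is unitarily induced from the character $\mathrm{diag}(\sqrt z,1/\sqrt z)\mapsto|z|^{it_{\uppi}}(z/|z|)^{p_{\uppi}}$. No complementary series occur for $\varGamma$ \cite{EGM}. The eigenvalues $\lambda_{\uppi}(n)$ are real and even in $n$. Their Eisenstein counterparts
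\[
\tau_{it,p}(n)=\sum_{(a)(b)=(n)}|a/b|^{2it}\bigg(\frac{a/b}{|a/b|}\bigg)^{4p}
\]
are also real. Let $\zeta(s,p)$ be the continuation of $\sum_{(n)}(n/|n|)^{4p}\RN(n)^{-s}$, and let $\nd\mu(t,p)$ be the product of Lebesgue and counting measure on $\mathcal A=\BR\times\BZ$.

\section{The Additive Large Sieve}

For a finitely supported sequence $\ba$ on $\CO$ and $R>0$, write
\[
S_{\ba}(\xi)=\sum_n a_ne[n\xi],\qquad
I_R(q;\ba)=\sumst_{u\,(\mathrm{mod}\,q)}\int_{\BC}\Big|S_{\ba}\Big(\frac uq+\xi\Big)\Big|^2\exp\bigg(\!-\frac{\pi|\xi|^2}{R}\bigg)\nd\xi .
\]

\begin{lem}\label{lem: Farey}
For $Q\geqslant1$,
\[
\sum_{(q):\,\RN(q)\leqslant Q}\frac{I_R(q;\ba)}{\RN(q)}\ll(1+QR)\|\ba\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $\rho$ run through the elements of $\mathrm F$ whose reduced denominator has norm at most $Y$. Since $S_{\ba}$ is $\CO$-periodic,
\[
\sum_{(q):\,\RN(q)\leqslant Y}I_R(q;\ba)=\int_{\BC/\CO}|S_{\ba}(x)|^2\sum_{\rho}\exp\bigg(\!-\frac{\pi|x-\rho|^2}{R}\bigg)\nd x .
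\]
Distinct points $\rho$ are at least $1/Y$ apart, so a square of side $\sqrt R$ contains $O(1+Y^2R)$ of them. Hence the inner sum is $O(1+Y^2R)$, and by Parseval the integral is $O\big((1+Y^2R)\|\ba\|_2^2\big)$. Now divide by $Y$ and sum over the powers $Y=2^j$ in $[1,2Q]$.
\end{proof}

\section{Proof of Proposition \ref{prop: bilinear}}

\subsection{Non-Archimedean Fourier Analysis}

Let $c=dq$. We represent the invertible classes modulo $q$, and those modulo $c$, by integers prime to $2c$. Define a matrix $M_{d,q}$, indexed by $u,v\in(\CO/q\CO)^{\times}$, by
\begin{equation}\label{4eq: M}
M_{d,q}(u,v)=\frac1{\RN(c)}\sumst_{\substack{\beta\,(\mathrm{mod}\,c)\\ \beta\equiv1\,(\mathrm{mod}\,q)}}G(\beta uv),\qquad
G(y)=\sum_{x\,(\mathrm{mod}\,c)}e\bigg[\frac{y(x^2-dx)}{c}\bigg].
\end{equation}

\begin{lem}\label{lem: expansion}
For all $m,n\in\CO$,
\[
S(m^2,n^2;c)\,e\bigg[\frac{2mn}{c}\bigg]=\sum_{(q)\mid(c)}\ \sumst_{u,v\,(\mathrm{mod}\,q)}M_{c/q,q}(u,v)\,e\bigg[\frac{um+vn}{q}\bigg].
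\]
\end{lem}

\begin{proof}
The left side equals $\sum^{\star}_{\alpha}e[\alpha(m+\alpha^{-1}n)^2/c]$. To find the coefficient of $e[(km+ln)/c]$ in its Fourier expansion, multiply by $e[-(km+ln)/c]$ and average over $m,n$ modulo $c$. On putting $m=x-\alpha^{-1}n$ and summing over $n$, we get
\[
\frac1{\RN(c)}\sumst_{\substack{\alpha\,(\mathrm{mod}\,c)\\ k\equiv\alpha l\,(\mathrm{mod}\,c)}}\ \sum_{x\,(\mathrm{mod}\,c)}e\bigg[\frac{\alpha x^2-kx}{c}\bigg].
\]
The sum is empty unless $(k,c)=(l,c)$. In that case $k\equiv du$ and $l\equiv dv$ modulo $c$, with $c=dq$ and $u,v\in(\CO/q\CO)^{\times}$, and the condition on $\alpha$ reads $u\equiv\alpha v\ (\mathrm{mod}\,q)$. The substitutions $\alpha=u(\beta v)^{-1}$ and $x\to\beta vx$ give \eqref{4eq: M}.
\end{proof}

\begin{lem}\label{lem: norm}
{\rm(1)} If some prime divides $d$ exactly once and does not divide $q$, then $M_{d,q}=0$.

{\rm(2)} In all cases, $\|M_{d,q}\|\ll\tau(c)^4\,|d|\,|(d,q)|$.
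\end{lem}

\begin{proof}
(1) Such a prime $\varpi$ divides $c$ exactly once, and the congruence in \eqref{4eq: M} does not restrict $\beta$ modulo $\varpi$. By the Chinese remainder theorem, the sum over $\beta$ and $x$ has the factor
\[
\sum_{x\,(\mathrm{mod}\,\varpi)}\ \sumst_{\beta\,(\mathrm{mod}\,\varpi)}e\bigg[\frac{\beta x^2}{\varpi}\bigg].
\]
This vanishes, as $x=0$ contributes $\RN(\varpi)-1$ and every other $x$ contributes $-1$.

(2) Let $y$ be prime to $2c$. Expanding $|G(y)|^2$, with $h$ the difference of the two variables, gives
\[
|G(y)|^2\leqslant\sum_{h\,(\mathrm{mod}\,c)}\bigg|\sum_{x\,(\mathrm{mod}\,c)}e\bigg[\frac{2yhx}{c}\bigg]\bigg|\leqslant4\RN(c).
\]
Completing the square with $z=2x-d$ gives
\[
G(y)=e\bigg[\!-\frac{dy}{4q}\bigg]g(y),\qquad g(y)=\sum_{\substack{z\,(\mathrm{mod}\,2c)\\ z\equiv d\,(\mathrm{mod}\,2)}}e\bigg[\frac{yz^2}{4c}\bigg].
\]
If $t$ is prime to $2c$, then $t^2\equiv1\ (\mathrm{mod}\,2)$, and the change $z\to t^2z$ shows that $g(t^4y)=g(y)$. So $g$ is constant on each coset of the fourth powers in $(\CO/4c\CO)^{\times}$. The number $\nu$ of these cosets is $O(\tau(c)^2)$. Indeed, the unit group modulo an odd prime power is a cyclic group times a group of odd order, so it contributes a factor at most $4$. The prime $1+i$ contributes $O(1)$, since local units congruent to $1$ modulo $32$ are fourth powers by Hensel's lemma.

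Fix $\beta$, and sort $u$ and $v$ according to their cosets. This cuts the matrix $(G(\beta uv))$ into at most $\nu^2$ blocks. Each block is a constant of modulus at most $2|c|$ times a submatrix of
\[
E=\big(e[-\beta duv/4q]\big)_{u,v\,(\mathrm{mod}\,4q)} .
\]
The $(v,v')$ entry of $E^*E$ is $\RN(4q)$ if $4q\mid d(v-v')$, and zero otherwise. Each row thus has $|(d,4q)|^2$ non-zero entries, whence $\|E\|\leqslant|4q|\,|(d,4q)|\leqslant16|q|\,|(d,q)|$. There are at most $\RN(d)$ values of $\beta$, so
\[
\|M_{d,q}\|\leqslant\frac{\RN(d)}{\RN(c)}\cdot\nu^2\cdot2|c|\cdot16|q|\,|(d,q)|=32\nu^2|d|\,|(d,q)|. \qedhere
\]
\end{proof}

\begin{cor}\label{cor: average}
Uniformly in $q$, for $C\geqslant1$,
\[
\sum_{d:\,0<\RN(dq)<2C}\frac{\|M_{d,q}\|}{\RN(d)}\ll C^{\varepsilon}.
\]
\end{cor}

\begin{proof}
We may assume $\RN(q)<2C$. By the divisor bound, it suffices to sum $|(d,q)|/|d|$ over the ideals $(d)$ not excluded by Lemma \ref{lem: norm} (1). We majorize this sum by its Euler product over the primes with $\RN(\varpi)<2C$. If $\varpi^j\,\|\,q$ with $j\geqslant1$, the local factor is $j+(1-1/|\varpi|)^{-1}\leqslant j+4\leqslant(j+1)^3$. If $\varpi\nmid q$, it is $1+\sum_{l\geqslant2}|\varpi|^{-l}\leqslant1+4/\RN(\varpi)$. The product is therefore $O\big(\tau(q)^3\log^4(2C)\big)$.
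\end{proof}

\subsection{Archimedean Fourier Analysis}

\begin{lem}\label{lem: Gaussian}
Let $L>0$ and $\kappa\in\BC$. Put $R=1/L+L|\kappa|^2$ and $\gamma=L\overline{\kappa}/R$. Then
\begin{multline*}
\exp\bigg(\!-\pi\frac{|m|^2+|n|^2}{L}\bigg)e[\kappa mn]\\
=\frac LR\int_{\BC}\int_{\BC}\exp\bigg(\!-\pi\frac{|\xi|^2+|\eta|^2}{R}\bigg)e[m\xi+n\eta-\gamma\xi\eta]\,\nd\eta\,\nd\xi .
\end{multline*}
\end{lem}

\begin{proof}
The $\eta$-integral equals $R\exp(-\pi R|n-\gamma\xi|^2)$. Since $1/R+R|\gamma|^2=L$, we have
\[
|\xi|^2/R+R|n-\gamma\xi|^2=L|\xi-\kappa n|^2+|n|^2/L .
\]
Finally, $L\int_{\BC}\exp(-\pi L|\xi-\kappa n|^2)e[m\xi]\,\nd\xi=\exp(-\pi|m|^2/L)\,e[\kappa mn]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: bilinear}}

Assume $\|\ba\|_2=\|\bb\|_2=1$, and choose
\[
L=N+\frac{\sqrt C}{|\psi|},\qquad R=\frac1L+\frac{L|\psi|^2}{C}.
\]
As $L\geqslant N$, the sequences $a'_n=a_n\exp(\pi|n|^2/L)$ and $b'_n=b_n\exp(\pi|n|^2/L)$ have norm $O(1)$. They do not depend on $c$.

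Let $C\leqslant\RN(c)<2C$, and let $R_c$ and $\gamma_c$ be the parameters in Lemma \ref{lem: Gaussian} for $\kappa=\psi/c$. Note that $R_c\leqslant R$. Lemmas \ref{lem: expansion} and \ref{lem: Gaussian} give
\begin{equation}\label{4eq: F(c)}
F(c)=\sum_{(q)\mid(c)}\int_{\BC}\ \sumst_{u,v\,(\mathrm{mod}\,q)}M_{c/q,q}(u,v)A_u(\xi)\widetilde B_v(\xi)\,\nd\xi,
\end{equation}
where
\begin{gather*}
A_u(\xi)=S_{\ba'}\Big(\frac uq+\xi\Big)\exp\bigg(\!-\frac{\pi|\xi|^2}{R_c}\bigg),\qquad
B_v(\eta)=S_{\bb'}\Big(\frac vq+\eta\Big)\exp\bigg(\!-\frac{\pi|\eta|^2}{R_c}\bigg),\\
\widetilde B_v(\xi)=\frac L{R_c}\int_{\BC}B_v(\eta)e[-\gamma_c\xi\eta]\,\nd\eta .
\end{gather*}
By Plancherel's theorem on $\BC$,
\[
\|\widetilde B_v\|_2=\frac{L}{R_c|\gamma_c|}\|B_v\|_2=\frac{|c|}{|\psi|}\|B_v\|_2 .
\]
Moreover, $\sum_u\|A_u\|_2^2\leqslant I_R(q;\ba')$ and $\sum_v\|B_v\|_2^2\leqslant I_R(q;\bb')$. We bound the $(u,v)$-sum in \eqref{4eq: F(c)} by means of the matrix norm and apply Cauchy--Schwarz to the $\xi$-integral, obtaining
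\[
|F(c)|\leqslant\frac{|c|}{|\psi|}\sum_{(q)\mid(c)}\|M_{c/q,q}\|\big(I_R(q;\ba')+I_R(q;\bb')\big).
\]
Divide by $\RN(c)=\RN(d)\RN(q)$. Summing over $d$ by Corollary \ref{cor: average}, and then over $(q)$ by Lemma \ref{lem: Farey}, we find
\[
\sum_{C\leqslant\RN(c)<2C}\frac{|F(c)|}{\RN(c)}\ll\frac{\sqrt C}{|\psi|}(1+CR)\,C^{\varepsilon}.
\]
Since $CR=C/L+L|\psi|^2\leqslant2\sqrt C|\psi|+N|\psi|^2$, this proves \eqref{1eq: bilinear}. \qed

\section{The Kuznetsov Formula of Bruggeman and Motohashi}

We quote two results from \cite{BMo}, in the normalization of \cite{Qi1,Qi2}. The values of the positive numerical constants will play no role. The Bessel kernel is
\[
\boldsymbol J_{\nu,p}(z)=\frac{2\pi^2}{\sin(\pi\nu)}\big(J_{-\nu-p}(z)J_{-\nu+p}(\overline z)-J_{\nu+p}(z)J_{\nu-p}(\overline z)\big).
\]
For $(t,p)\in\mathcal A$ and $z\neq0$, \cite[Theorem 12.1]{BMo} states that
\begin{equation}\label{5eq: kernel}
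\boldsymbol J_{it,p}(z)=4\pi(-1)^p\int_{-\infty}^{\infty}\bigg(\frac y{|y|}\bigg)^{-2p}J_{2p}(|y|)\,e^{2itr}\,\nd r,\qquad y=ze^r+\overline ze^{-r}.
\end{equation}
The trace formula is \cite[Theorem 10.1]{BMo}.

\begin{lem}\label{lem: Kuznetsov}
Suppose that $h(t,p)=h(-t,-p)$ is entire in $t$, and decreases rapidly in $(t,p)$ on each horizontal strip. Put
\[
\SH=\int_{\mathcal A}h(t,p)(t^2+p^2)\,\nd\mu(t,p),\quad
\SH(z)=\int_{\mathcal A}h(t,p)\boldsymbol J_{it,p}(z)(t^2+p^2)\,\nd\mu(t,p).
\]
Then, for non-zero $m,n\in\CO$,
\begin{multline*}
\sum_{\uppi\in\Pi_c}\omega_{\uppi}\lambda_{\uppi}(m)\lambda_{\uppi}(n)h(t_{\uppi},p_{\uppi})
+\frac1{\pi}\int_{\mathcal A}\frac{\tau_{it,p}(m)\tau_{it,p}(n)}{|\zeta(1+2it,2p)|^2}h(2t,4p)\,\nd\mu(t,p)\\
=\frac{\delta_{m,n}+\delta_{m,-n}}{8\pi^3}\,\SH+\frac1{32\pi^3}\sum_{c\neq0}\frac{S(m,n;c)}{\RN(c)}\SH\bigg(\frac{2\pi\sqrt{mn}}{c}\bigg).
\end{multline*}
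\end{lem}

\section{Two Formulae for the Bessel Integral}

Let $T,P\geqslant1$. Fix an even function $\varphi\in C_c^{\infty}(-1/2,1/2)$ of integral $1$ such that both $\varphi$ and
\[
\widehat\varphi(x)=\int\varphi(r)\cos(2xr)\,\nd r
\]
are non-negative on $\BR$. The convolution square of an even non-negative bump function will do. For $w=r+i\omega$, set
\begin{equation}\label{6eq: h}
h(t,p)=\widehat\varphi(t/T)\,\widehat\varphi(p/P),\qquad f(w)=TP\,\varphi(Tr)\varphi(P\omega).
\end{equation}
Then $h$ is admissible in Lemma \ref{lem: Kuznetsov}. It is non-negative on $\mathcal A$, and at least $\cos^2 1$ for $|t|\leqslant T$ and $|p|\leqslant P$. The function $f$ is supported in the rectangle
\[
D=\big\{w:|r|\leqslant1/(2T),\ |\omega|\leqslant1/(2P)\big\}.
\]

\begin{lem}\label{lem: H}
Write $\varPhi=2\Re(z\cosh w)$. Then
\begin{align}
\label{6eq: H1}
\SH(z)&=-2\pi^2\int_D\sin\varPhi\cdot\Re\big(z\sinh w\,(\partial_rf+i\partial_{\omega}f)\big)\,\nd r\,\nd\omega,\\
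\label{6eq: H2}
\SH(z)&=4\pi^2\int_D\cos\varPhi\cdot|z\sinh w|^2f\,\nd r\,\nd\omega .
\end{align}
\end{lem}

\begin{proof}
With $y$ as in \eqref{5eq: kernel}, we have $\Re(ye^{i\omega})=\varPhi$. So Bessel's integral for $J_{2p}$ reads
\[
\pi(-1)^p\bigg(\frac y{|y|}\bigg)^{-2p}J_{2p}(|y|)=\int_{-\pi/2}^{\pi/2}\cos\varPhi\cdot e^{2ip\omega}\,\nd\omega .
\]
This is $O_z\big((1+|p|)e^{-|r|/2}\big)$, by the classical bound $J_{2p}(x)\ll\min\{1,(1+|p|)/\sqrt x\}$. We may therefore insert \eqref{5eq: kernel} into the definition of $\SH(z)$ and move the $r$-integral outside:
\[
\SH(z)=4\int_{-\infty}^{\infty}\int_{-\pi/2}^{\pi/2}\cos\varPhi\int_{\mathcal A}h(t,p)(t^2+p^2)e^{2i(tr+p\omega)}\,\nd\mu(t,p)\,\nd\omega\,\nd r .
\]
By Fourier inversion on $\BR\times\BR/\pi\BZ$, the innermost integral is $-\pi^2\Delta f(w)/4$, where $\Delta=\partial_r^2+\partial_{\omega}^2$. Hence
\begin{equation}\label{6eq: H0}
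\SH(z)=-\pi^2\int_D\cos\varPhi\cdot\Delta f\,\nd r\,\nd\omega .
\end{equation}
Now $\partial_r\varPhi=2\Re(z\sinh w)$, $\partial_{\omega}\varPhi=2\Re(iz\sinh w)$, and $\Delta\varPhi=0$. One integration by parts turns \eqref{6eq: H0} into \eqref{6eq: H1}, and a second gives \eqref{6eq: H2}.
\end{proof}

\section{Proof of Theorem \ref{thm: sieve}}

After doubling $T$, $P$, and $N$ if necessary, and extending the sequence by zero, we may assume $T,P,N\geqslant1$. Put $a_n=a_{(n)}$ for $0<\RN(n)\leqslant N$ and $a_n=0$ otherwise, and normalize so that $\|\ba\|_2=1$.

\subsection{Application of Kuznetsov}

Apply Lemma \ref{lem: Kuznetsov} to the pair $(m^2,n^2)$, with $h$ as in \eqref{6eq: h}. Multiply by $a_m\overline a_n$ and sum over $m$ and $n$. Every term on the spectral side is then non-negative, and the cuspidal part is $\gg\SC^{(2)}(T,P,N)$. The diagonal terms have $(m)=(n)$ and contribute $O(\SH)=O(U^3V)$. Thus
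\begin{equation}\label{7eq: Kuznetsov}
\SC^{(2)}(T,P,N)\ll U^3V+\sum_{C=1,2,4,\dots}|\SF(C)|,
\end{equation}
where
\[
\SF(C)=\sum_{C\leqslant\RN(c)<2C}\sum_m\sum_n a_m\overline a_n\frac{S(m^2,n^2;c)}{\RN(c)}\SH\bigg(\frac{2\pi mn}{c}\bigg).
\]

The Weil bound $S(m,n;c)\ll\tau(c)|(m,n,c)|\,|c|$ (see \cite[Theorem 10]{BMi}) gives $S(m^2,n^2;c)\ll NC^{3/5}$. Also $\SH(z)\ll|z|^2$ by \eqref{6eq: H2}, and $(\sum|a_n|)^2\ll N$. It follows that $\SF(C)\ll N^4C^{-2/5}$, so the terms with $C>N^{10}$ contribute $O(1)$ to \eqref{7eq: Kuznetsov}. There are $O(\log2N)$ other terms. In view of \eqref{1eq: target}, it suffices to prove
\begin{equation}\label{7eq: goal}
\SF(C)\ll\bigg(UVN+\frac{UN^2}{V^3}\bigg)(UN)^{\varepsilon},\qquad C\leqslant N^{10}.
\end{equation}

\subsection{Application of Proposition \ref{prop: bilinear}}

For $z=2\pi mn/c$, we have
\[
\exp(\pm i\varPhi)=e\bigg[\frac{(2+\psi)mn}{\pm c}\bigg],\qquad \psi=2\cosh w-2=4\sinh^2(w/2).
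\]
Since $S(m^2,n^2;-c)=S(m^2,n^2;c)$, both signs are covered by Proposition \ref{prop: bilinear}. On $D$,
\[
|w|\leqslant1/V,\quad|\psi|\asymp|w|^2,\quad\sinh w\ll|w|,\quad f\ll UV,\quad\partial_rf,\ \partial_{\omega}f\ll U^2V .
\]

Insert \eqref{6eq: H1} or \eqref{6eq: H2} into $\SF(C)$, and apply Proposition \ref{prop: bilinear} for each $w\neq0$. The factors $z$ and $\overline z$ in \eqref{6eq: H1} are absorbed by using the sequences $(ma_m,n\overline a_n)$ and $(\overline ma_m,\overline n\,\overline a_n)$. Together with the remaining $1/|c|$, this costs $O(Z)$, where
\[
Z=N/\sqrt C .
\]
Likewise, the factor $|z|^2$ in \eqref{6eq: H2} is absorbed by using $(|m|^2a_m,|n|^2\overline a_n)$, at the cost $O(Z^2)$. We conclude that, for both $j=1$ and $j=2$,
\begin{equation}\label{7eq: W}
\SF(C)\ll N^{\varepsilon}\,UV\int_DW_j\,\nd r\,\nd\omega,
\end{equation}
with
\[
W_j=U^{2-j}(Z|w|)^j\bigg(\frac N{Z|w|^2}+\frac{N^2}{Z^2}+\frac{N^2|w|^2}{Z}\bigg).
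\]

\subsection{Final Estimates}

The rectangle $D$ has area $1/(UV)$. If $Z\leqslant V^2$, take $j=2$. Then
\[
W_2=ZN+N^2|w|^2+ZN^2|w|^4\leqslant V^2N+\frac{2N^2}{V^2},
\]
and \eqref{7eq: goal} follows from \eqref{7eq: W} because $V\leqslant U$.

If $Z>V^2$, take $j=1$. Then
\[
W_1=\frac{UN}{|w|}+\frac{UN^2|w|}{Z}+UN^2|w|^3\leqslant\frac{UN}{|w|}+\frac{2UN^2}{V^3}.
\]
Integrating first along the longer side of $D$, we have
\[
\int_D\frac{\nd r\,\nd\omega}{|w|}\ll\int_0^{1/U}\log\frac2x\,\nd x\ll\frac{\log2U}{U}.
\]
So \eqref{7eq: W} again gives \eqref{7eq: goal}, and Theorem \ref{thm: sieve} is proved. \qed

\section{Proof of Theorem \ref{thm: moment}}

This deduction is the standard one, as in \cite[\S 8]{Qi2}. For $\Re(s)>1$ we have
\[
L(s,\Sym^2\uppi)=\zeta_{\mathrm F}(2s)\sum_{N=1,2,4,\dots}D_N(s,\uppi),\qquad
D_N(s,\uppi)=\sum_{\substack{(n)\\ N\leqslant\RN(n)<2N}}\frac{\lambda_{\uppi}(n^2)}{\RN(n)^s}.
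\]
By Gelbart and Jacquet \cite{GJ}, this is an entire automorphic $L$-function on $\mathrm{GL}_3$ over $\mathrm F$, and its product with
\[
\gamma(s,\uppi)=\pi^{-3s}\Gamma(s)\Gamma(s+it_{\uppi}+|p_{\uppi}|)\Gamma(s-it_{\uppi}+|p_{\uppi}|)
\]
is invariant under $s\to1-s$. For $\uppi\in\Pi_c(T,P)$ and $\Re(s)=1/2$, the bound at the edge of the critical strip \cite{Mol,Li} and the resulting convexity bound read
\begin{equation}\label{8eq: convexity}
L(1,\Sym^2\uppi)\ll U^{\varepsilon},\qquad L(s,\Sym^2\uppi)\ll(|s|+U)^{3/2+\varepsilon}.
\end{equation}

By enlarging the family, we may assume $V\geqslant\sqrt U\geqslant1$. We must then bound the second moment by $|s|^{3+\varepsilon}VU^{3+\varepsilon}$. Let $\|\cdot\|$ denote the unweighted $\ell^2$-norm on $\Pi_c(T,P)$. Under our assumption, \eqref{1eq: target} is at most $U^3V(1+N/U^2)^2$. Theorem \ref{thm: sieve} and the first bound in \eqref{8eq: convexity} therefore give
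\begin{equation}\label{8eq: DN}
\|D_N(s+v,\cdot)\|\ll\sqrt{U^3V}\bigg(1+\frac N{U^2}\bigg)N^{-\sigma}(UN)^{\varepsilon},\qquad \sigma=\Re(v)\geqslant0 .
\end{equation}
As $D_1=1$, the family has $O(VU^{3+\varepsilon})$ members. Hence the case $|s|>U$ follows from the second bound in \eqref{8eq: convexity}.

Now let $|s|\leqslant U$, and put
\[
I(s,\uppi)=\frac1{2\pi i}\int_{(2)}L(s+v,\Sym^2\uppi)\frac{\gamma(s+v,\uppi)}{\gamma(s,\uppi)}\exp(v^2)\frac{\nd v}{v}.
\]
Shift the contour to $\Re(v)=-2$ and apply the functional equation, as in \cite[Theorem 5.3]{IK}. Since $|\gamma(1-s,\uppi)|=|\gamma(s,\uppi)|$, this yields
\[
|L(s,\Sym^2\uppi)|\leqslant|I(s,\uppi)|+|I(1-s,\uppi)| .
\]
Set $X=|s|U^2$. For $\varepsilon\leqslant\sigma\leqslant2$, we have $\zeta_{\mathrm F}(2s+2v)\ll1$, and by Stirling's formula the quotient of gamma factors is $\ll X^{\sigma}\exp(O(|v|))$, uniformly over the family. Insert the series $\sum_N D_N$ into $I(s,\uppi)$, and move the contour to $\sigma=\varepsilon$ in the terms with $N\leqslant X$. By Minkowski's inequality and \eqref{8eq: DN},
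\begin{align*}
\|I(s,\cdot)\|&\ll\sqrt{U^3V}\sum_{N=1,2,4,\dots}\min\bigg\{\frac{X^{\varepsilon}}{N^{\varepsilon}},\frac{X^2}{N^2}\bigg\}\bigg(1+\frac N{U^2}\bigg)(UN)^{\varepsilon}\\
&\ll|s|\sqrt{U^3V}\,U^{\varepsilon}.
\end{align*}
The same bound holds with $1-s$ in place of $s$. The second moment is thus $O(|s|^2VU^{3+\varepsilon})$, which proves Theorem \ref{thm: moment}, and with it Theorem \ref{thm: PGT}. \qed

\end{document}
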